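\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}
\newcommand{\iO}{\int_\Omega}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Unconditional sharp interface limits\\ for a Cahn--Hilliard system\\ with fractional operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the motion of the phase boundaries in the nonviscous Cahn--Hilliard system whose energy contains the spectral power $B^{2\sigma}$ of the Neumann Laplacian. Regular, logarithmic and double obstacle potentials are admitted, in every space dimension. For each $\sigma<1/4$ we prove that, in the sharp interface limit, solutions converge along a subsequence, globally in time, to a weak solution of a nonlocal Mullins--Sekerka problem. The convergence of the energies, which is a hypothesis in the corresponding theorems for the classical equation, is here a conclusion, and it holds for all initial data of bounded energy. The same is true when the potential is fixed and $\sigma$ tends to zero: on the time scale $1/\sigma$, the interfaces are driven by the curvature associated with $\log B$. At the critical order $\sigma=1/4$ we obtain a varifold solution of the classical Mullins--Sekerka problem.

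\vskip3mm\noindent\textbf{Key words:} Fractional operators, Cahn--Hilliard systems, sharp interface limit, Mullins--Sekerka problem, Gibbs--Thomson law.

\vskip3mm\noindent\textbf{AMS (MOS) Subject Classification:} 35R11, 35B25, 35K90, 35R35, 49Q20.
\end{abstract}

\section{Introduction}

In \cite{CGS1,CGS2}, Colli, Gilardi and Sprekels investigated the system
\begin{equation}\label{CH}
\partial_t\varphi+A^{2r}\mu=0,\qquad
\tau\partial_t\varphi+B^{2\sigma}\varphi+F'(\varphi)=\mu,\qquad \varphi(0)=\varphi_0,
\end{equation}
which we write without a forcing term. Here $\varphi$ is the order parameter of a binary mixture, $\mu$ is the chemical potential, and $A$, $B$ are nonnegative selfadjoint operators in $L^2(\Omega)$. The standard potentials are the multiples of $F_{reg}(t)=\frac14(t^2-1)^2$ and the functions
\begin{align*}
F_{log}(t)&=(1+t)\ln(1+t)+(1-t)\ln(1-t)-c_1t^2,\\
F_{2obs}(t)&=-c_2t^2,
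\end{align*}
the last two being set equal to $+\infty$ outside $[-1,1]$.

The paper \cite{CGS2} shows that, if $\tau>0$, the operator $B^{2\sigma}$ turns into $I-P$ as $\sigma\searrow0$, where $P$ is the projection on $\ker B$. The effective potential is then $F(t)+t^2/2$. Let $B$ be the Neumann Laplacian, let $A$ vanish on the constants, and suppose that the effective potential still has two wells, as it does if $c_1>3/2$ or $c_2>1/2$. Then every function that takes only the two well values is a steady state of the limiting problem. That limit therefore does not tell how the phase boundaries move. Our aim is to determine their motion in the nonviscous system, both for $\sigma\searrow0$ and for fixed $\sigma$.

For the classical Cahn--Hilliard equation, the answer is the Mullins--Sekerka flow. It was derived formally by Pego \cite{Pego} and justified in \cite{ABC}, for specially constructed data, as long as the flow is smooth. For general data and all times, X.~Chen \cite{Chen} obtained a varifold solution, whose energy may be larger than the area of the phase boundary; see \cite{RT} for a refinement in low dimensions. To obtain the Gibbs--Thomson law as an identity for the first variation of the perimeter of the phase itself, one assumes that no energy is lost in the limit, or a condition of similar strength \cite{LM,Le,KL}. The same hypothesis occurs for time discretizations \cite{LS}.

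Less is known for fractional energies. Their $\Gamma$-limit is the nonlocal perimeter of \cite{CRS} if $\sigma<1/4$, and the usual perimeter otherwise \cite{ABS,SV}. The limit $\sigma\searrow0$ was treated in \cite{ASS} in a case where the effective potential is convex, so that no interface forms. Logarithmic operators and perimeters were studied in \cite{CW,DNP}.

The work closest to ours is that of Millot, Sire and Wang \cite{MSW} on the stationary fractional Allen--Cahn equation of order $s=2\sigma<1/2$; see also \cite{WWW}. They prove interior convergence of the energies for smooth potentials and right-hand sides that are bounded in $W^{1,q}$ with $q>d/(1+2s)$ and satisfy a scaled $L^\infty$ bound. The Cahn--Hilliard dynamics only controls $\mu$ in $H^1$, which falls short of this condition if $d=3$ and $s\le1/4$, or if $d\ge4$. We are not aware of a rigorous sharp interface limit for a space-fractional Cahn--Hilliard evolution.

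In this paper we prove such a limit for all $\sigma\le1/4$. For $\sigma<1/4$, and also for $\sigma\searrow0$, \emph{no energy is lost at almost every time}. This holds up to the boundary, in every dimension, and for singular potentials. The limit is thus a genuine weak solution of a nonlocal Mullins--Sekerka problem, through all topological changes.

The reason is algebraic. The stress tensor has the form $eI-\Sigma$, where $e$ is the energy density and $\Sigma\ge0$. The part of it that is lost in the limit satisfies $\tr\Sigma\le2s\,e$. If $s<1/2$, this part is positive definite, and a theorem of De Philippis and Rindler \cite{DR} forbids its concentration on a null set. (Rank conditions on a stress with controlled divergence were used for varifolds in \cite{DDG}.) A diffuse loss is excluded by the monotonicity formula of \cite{CC,MSW}, combined with a stopping argument that tolerates $H^1$ data. If $s\searrow0$, the stress is almost a pure pressure, and this gives an $L^p$ bound for $e$. If $s=1/2$, the inequality $\tr\Sigma\le e$ takes the place of the discrepancy estimate of \cite{Chen}.

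Section~\ref{STAT} contains the assumptions and the results. The stress tensor is introduced in Section~\ref{PREL}. The stationary compactness theorem is proved in Sections~\ref{FIXED} and~\ref{ZERO}, and the evolution is treated in Section~\ref{LIMIT}.

\section{Statement of the problem and results}\label{STAT}

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded smooth domain with outer normal $\bn$, and let $T>0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H:=L^2(\Omega)$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. From now on $B$ is $-\Delta$ with Neumann conditions. Its eigenvalues are $0=\lambda_0<\lambda_1\le\dots$, its orthonormal eigenfunctions are $w_j$, and $u_j:=(u,w_j)$. Thus $Pu$ is the mean value of $u$.

The operator $A$ is nonnegative and selfadjoint, with compact resolvent, and we assume that
\begin{equation}\label{hpA}
\ker A=\{\text{constants}\},\qquad V:=D(A^r)\subset H^1(\Omega).
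\end{equation}
Hence $\|\nabla v\|\le C\|A^rv\|$ on $V$. The main example is $A=B$ with $r\ge1/2$.

The potential $W:\mathbb R\to[0,+\infty]$ is lower semicontinuous, and $W(t)+Kt^2/2$ is convex for some $K>0$. We denote by $\partial W(t)$ the subdifferential of this convex function minus $Kt$. We assume that, for some $\delta\in(0,1/4)$ and $q>2$,
\begin{align}
&W(\pm1)=0,\qquad W(t)\ge\delta(|t|-1)^2,\qquad W(t)\ge\delta|t|^q-1/\delta,\label{hpW1}\\
&(t-\sign t)\,\xi\ge\delta\,W(t)\quad\text{whenever $|t|\ge1-2\delta$ and $\xi\in\partial W(t)$}.\label{hpW2}
\end{align}
After a normalization of the wells, these conditions hold for the three standard potentials, and for $F(t)+t^2/2$ if $F$ is one of them and the sum is nonconvex. Note that $W$ is bounded on $[-1,1]$.

We set $s:=2\sigma$ and consider the sequence of problems
\begin{equation}\label{Pn}
\partial_t\varphi_n+A^{2r}\mu_n=0,\qquad \mu_n\in L_n\varphi_n+b_n\,\partial W(\varphi_n),\qquad\varphi_n(0)=\varphi_{0,n}
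\end{equation}
in three regimes.
\begin{itemize}
\item[(I)] $s\in(0,1/2)$ is fixed, $\eta_n\searrow0$, $L_n=B^s$ and $b_n=1/\eta_n$.
\item[(II)] $s=s_n\searrow0$, $L_n=(B^{s_n}-I+P)/s_n$ and $b_n=1/s_n$.
\item[(III)] $s=1/2$, $\eta_n\searrow0$, $\Lambda_n=\ln(1/\eta_n)$, $L_n=B^{1/2}/\Lambda_n$ and $b_n=1/(\eta_n\Lambda_n)$.
\end{itemize}
Regime (II) is the system \eqref{CH} with $\tau=0$ and the \emph{fixed} potential $F(t)=W(t)-t^2/2$. Indeed, if $(\varphi,\mu)$ solves that system and $m=P\varphi_0$, then $\varphi(t/s)$ and $(\mu(t/s)+m)/s$ solve \eqref{Pn}.

The energy is
\[
E_n(u):=\tfrac12(L_nu,u)+b_n\iO W(u),
\]
where the first term is understood as a quadratic form. On the data we only assume that
\begin{equation}\label{hp0}
P\varphi_{0,n}=m\in(-1,1),\qquad \sup_nE_n(\varphi_{0,n})<+\infty.
\end{equation}
We say that $(u,\mu)$ solves the \emph{stationary problem} if
\begin{equation}\label{stat}
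\begin{aligned}
&u\in D(B^s),\quad \mu\in H^1(\Omega),\quad \mu=L_nu+b_n\xi,\\
&\text{where $\xi\in H$ and $\xi\in\partial W(u)$ a.e. in $\Omega$}.
\end{aligned}
\end{equation}
A \emph{solution} to \eqref{Pn} is a pair $\varphi_n\in H^1(0,T;V^*)\cap C([0,T];H)$, $\mu_n\in L^2(0,T;V)$ that attains the initial value, solves \eqref{stat} at almost every time, and satisfies
\begin{align}
&\langle\partial_t\varphi_n,v\rangle+(A^r\mu_n,A^rv)=0\quad\text{for every $v\in V$, a.e. in $(0,T)$},\label{first}\\
&E_n(\varphi_n(t))+\int_0^t\|A^r\mu_n\|^2=E_n(\varphi_{0,n})\quad\text{for every $t\in[0,T]$}.\label{energy}
\end{align}

\begin{remark}
Well-posedness is proved in \cite{CGS1} for $d=3$, with the inclusion written as a variational inequality. In any dimension, \eqref{Pn} is the gradient flow in $V^*$ of a semiconvex lower semicontinuous functional, so that the theory of \cite{Brezis} applies. The pointwise form \eqref{stat} is available because $B^s$ generates a Markov semigroup. We use only the properties listed above.
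\end{remark}

In regimes (I) and (II), the limiting energy of a function $\chi:\Omega\to\{-1,1\}$ is, respectively,
\[
\cP(\chi):=\tfrac12\sum_{j\ge1}\lambda_j^s\,\chi_j^2\qquad\text{and}\qquad
\cP(\chi):=\tfrac12\sum_{j\ge1}(\ln\lambda_j)\,\chi_j^2 .
\]
Let $\mathcal X$ be the space of smooth vector fields on $\overline\Omega$ with $X\cdot\bn=0$ on $\partial\Omega$. If $\Phi_t$ is the flow of $X\in\mathcal X$ and $\cP(\chi)$ is finite, we set
\[
\delta\cP(\chi;X):=\frac d{dt}\,\cP(\chi\circ\Phi_t^{-1})\Big|_{t=0}.
\]
This derivative exists and is given by \eqref{dP} below. Here is our main result.

\begin{theorem}\label{Main}
Assume \eqref{hpA}--\eqref{hpW2} and \eqref{hp0}, and let $(\varphi_n,\mu_n)$ solve \eqref{Pn} in regime {\rm(I)} or {\rm(II)}. Then, along a subsequence,
\begin{align}
&\varphi_n\to\chi\ \text{ in }C([0,T];H),\quad |\chi|=1,\qquad \mu_n\to\mu\ \text{ weakly in }L^2(0,T;V),\label{conv1}\\
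&E_n(\varphi_n(t))\to\cP(\chi(t))\quad\text{and}\quad b_n\iO W(\varphi_n(t))\to0\quad\text{for a.a. }t.\label{conv2}
\end{align}
The limit satisfies $\chi\in H^1(0,T;V^*)$ and, for almost all $t$,
\begin{align}
&\langle\partial_t\chi,v\rangle+(A^r\mu,A^rv)=0\quad\text{for every }v\in V,\label{MS1}\\
&\delta\cP(\chi;X)=\iO\chi\dive(\mu X)\quad\text{for every }X\in\mathcal X.\label{MS2}
\end{align}
Moreover, for almost all $t_0$ and every $t\ge t_0$,
\begin{equation}\label{MS3}
\cP(\chi(t))+\int_{t_0}^t\|A^r\mu\|^2\le\cP(\chi(t_0)).
\end{equation}
The choice $t_0=0$ is allowed if $E_n(\varphi_{0,n})\to\cP(\chi(0))$.
\end{theorem}

\begin{remark}
Let $A=B$ and $r=1/2$, and suppose that the interface is smooth. Then \eqref{MS1} says that $\mu$ is harmonic in the two phases and that the jump of its normal derivative gives the normal velocity. Equation \eqref{MS2} is the Gibbs--Thomson law: on the interface, $\mu$ equals the nonlocal mean curvature associated with $\cP$. Since $X$ need not vanish on $\partial\Omega$, it also contains the natural boundary condition.
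\end{remark}

\begin{remark}
The data need not be well prepared: \eqref{conv2} holds even if part of the initial energy is lost. One may also take $\varphi_{0,n}=\chi_0$ for all $n$, where $\chi_0$ is nonconstant with values $\pm1$. It suffices that $\chi_0\in D(B^{s/2})$ in regime (I), and that $\chi_0\in D(B^{\sigma_0})$ for some $\sigma_0>0$ in regime (II). Then \eqref{MS3} holds from $t_0=0$. In regime (I), \eqref{conv2} gives strong convergence in $L^2(0,T;D(B^\sigma))$.
\end{remark}

The core of the proof is the following statement, in which time plays no role.

\begin{theorem}\label{Compact}
Assume \eqref{hpW1}--\eqref{hpW2} and regime {\rm(I)} or {\rm(II)}. Let $(u_n,\mu_n)$ solve \eqref{stat}, with $E_n(u_n)$ bounded above and $\mu_n$ bounded in $H^1(\Omega)$. If $u_n\to\chi$ in $H$, then $E_n(u_n)\to\cP(\chi)$.
\end{theorem}

At the critical order, the limit is the classical flow, in the generalized sense introduced in \cite{Chen}.

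\begin{theorem}\label{Critical}
Assume \eqref{hpA}--\eqref{hpW2}, \eqref{hp0} and regime {\rm(III)}. Then \eqref{conv1} and \eqref{MS1} hold along a subsequence. Moreover, there are weakly star measurable families of measures $e(t)\ge0$ and of positive semidefinite matrix measures $\Sigma(t)$ on $\overline\Omega$ such that, for almost all $t$, we have $\chi(t)\in BV(\Omega)$ and
\begin{gather*}
e(t)\ge\tfrac1\pi|\nabla\chi(t)|,\qquad\tr\Sigma(t)\le e(t),\qquad E_n(\varphi_n(t))\to e(t)(\overline\Omega),\\
\int_{\overline\Omega}\dive X\,de(t)-\int_{\overline\Omega}DX:d\Sigma(t)=\iO\chi\dive(\mu X)\quad\text{for every }X\in\mathcal X.
\end{gather*}
Inequality \eqref{MS3} holds for almost all $t_0<t$, with $e(\cdot)(\overline\Omega)$ in place of $\cP(\chi(\cdot))$.
\end{theorem}

\begin{remark}
We do not prove uniqueness for the limiting problems, so the convergence is along subsequences. The range $1/4<\sigma<1/2$ and the viscous system are not covered.
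\end{remark}

In the proofs, $C$ denotes constants that depend on the structure and on the assumed bounds, but not on $n$. We may suppose that $b_n\ge1$, and we drop the index $n$ when no confusion can arise. We fix $p$ by
\[
1/p=1/2+1/q,\qquad\text{so that}\quad 2<2p<q.
\]
We also fix an odd function $\omega\in C^1(\mathbb R)$ such that $\omega=0$ on $[0,1-2\delta]$, $\omega\le0$ on $[0,1]$, and $\omega(t)=t-1$ for $t\ge1-\delta$. By \eqref{hpW2}, every $\xi\in\partial W(t)$ satisfies
\begin{equation}\label{omega}
\xi\,\omega(t)\ge0,\qquad\text{and}\qquad \xi\,\omega(t)\ge\delta W(t)\quad\text{if }|t|\ge1-\delta.
\end{equation}

\section{The stress tensor}\label{PREL}

For $\ell>0$ and $u\in H$, we set $R_\ell:=(I+\ell^2B)^{-1}$, $v_\ell:=R_\ell u$, and
\[
e_\ell(u):=\tfrac12\big(\ell^2|\nabla v_\ell|^2+|u-v_\ell|^2\big),\qquad
Q_\ell(u):=\iO e_\ell(u)=\tfrac12(u-v_\ell,u).
\]
Note that $Q_\ell(u)$ is the minimum of $\frac12\iO(\ell^2|\nabla v|^2+|u-v|^2)$ over $v\in H^1(\Omega)$. From the formula $B^s=\frac{2\sin\pi s}{\pi}\int_0^\infty(I-R_\ell)\,\ell^{-1-2s}d\ell$ we obtain $L_n=\cL_n+c_nI-S_n$, where
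\[
\cL_n:=\kappa_n\int_0^1(I-R_\ell)\frac{d\ell}{\ell^{1+2s}},\qquad
S_n:=c_nP+\kappa_n\int_1^\infty(R_\ell-P)\frac{d\ell}{\ell^{1+2s}} .
\]
The constants are as follows:
\begin{align*}
\text{(I)}&\quad \kappa_n=\tfrac2\pi\sin\pi s,\quad c_n=\kappa_n/(2s);\\
\text{(II)}&\quad \kappa_n=2\sin(\pi s_n)/(\pi s_n)\to2,\quad c_n=(\kappa_n/2-1)/s_n\to0;\\
\text{(III)}&\quad \kappa_n=c_n=2/(\pi\Lambda_n)\to0 .
\end{align*}
In each regime, $S_n$ converges in norm, as an operator from $H$ to $H^2(\Omega)$, to some $S$. In regime (II), the limiting values $s=0$, $\kappa=2$, $c=0$ give the operator with eigenvalues $\ln\lambda_j$, $j\ge1$.

We define
\[
e_n(u):=\kappa_n\int_0^1e_\ell(u)\frac{d\ell}{\ell^{1+2s}}+b_nW(u),\qquad
\Sigma_n(u):=\kappa_n\int_0^1\ell^2\,\nabla v_\ell\otimes\nabla v_\ell\frac{d\ell}{\ell^{1+2s}} .
\]
Then $\Sigma_n\ge0$, $\tr\Sigma_n\le2e_n$, and
\[
E_n(u)=\iO e_n(u)+\tfrac12c_n\|u\|^2-\tfrac12(S_nu,u).
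\]
Since $q>2$, \eqref{hpW1} shows that $E_n$ is bounded below and that
\begin{equation}\label{bound}
E_n(u)\le M\quad\text{implies}\quad \|u\|_q+\iO e_n(u)\le C(M).
\end{equation}
In regimes (I) and (II), we write $e(\chi)$ and $\Sigma(\chi)$ for the same expressions with the limiting constants and without the potential.

\begin{lemma}\label{L1}
If $E_n(u_n)\le M$, a subsequence of $u_n$ converges in $H$ to some $\chi$ with $|\chi|=1$.
\end{lemma}

\begin{proof}
By \eqref{hpW1} and \eqref{bound}, $\|\,|u_n|-1\|^2\le C/b_n\to0$. In regimes (I) and (II) we have $\cL_n\ge\frac12\kappa_n\ln(I+B)$, which gives compactness.

In regime (III), let $G(t):=\int_0^t(1-|t'|)_+\,dt'$. We have
\begin{equation}\label{MM}
e_\ell(u)/\ell\ \ge\ |\nabla v_\ell|\,|u-v_\ell|\ \ge\ |\nabla G(v_\ell)|-|\nabla v_\ell|\,\big||u|-1\big| ,
\end{equation}
and the integral of the last product is at most $C(Q_\ell/\ell)^{1/2}(\eta\Lambda/\ell)^{1/2}$. Since $\int_0^1Q_\ell\,\ell^{-2}d\ell\le C\Lambda$, there is $\ell\in(\eta^{1/2},\eta^{1/4})$ with $Q_\ell\le C\ell$. For this $\ell$, the function $G(v_\ell)$ is bounded in $W^{1,1}(\Omega)$, and $2G(v_\ell)-u_n\to0$ in $H$. The claim follows from Rellich's theorem and the $L^q$ bound.
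\end{proof}

\begin{lemma}\label{L2}
In regime {\rm(I)} or {\rm(II)}, let $u_n\to\chi$ in $H$ with $E_n(u_n)\le M$. For $h\in(0,1)$, set
\[
e_n^h:=\kappa_n\int_0^he_\ell(u_n)\,\ell^{-1-2s}d\ell+b_nW(u_n).
\]
Then $\liminf E_n(u_n)\ge\cP(\chi)$. Moreover, $E_n(u_n)\to\cP(\chi)$ if and only if
\begin{equation}\label{tight}
\lim_{h\searrow0}\ \limsup_{n\to\infty}\iO e_n^h=0 .
\end{equation}
In that case $b_nW(u_n)\to0$, $e_n(u_n)\to e(\chi)$ and $\Sigma_n(u_n)\to\Sigma(\chi)$ in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
For fixed $h$, the contributions of $\ell\in(h,1)$ to $e_n$ and $\Sigma_n$ converge in $L^1(\Omega)$, because $R_\ell u_n\to R_\ell\chi$ in $H^1(\Omega)$ uniformly for such $\ell$. The terms with $c_n$ and $S_n$ converge as well. The remaining part of $e_n$ is $e_n^h\ge0$, and it controls the remaining part of $\Sigma_n$. Now let $h\searrow0$.
\end{proof}

\begin{lemma}\label{L3}
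Let $(u,\mu)$ solve \eqref{stat}, and let $l_j$ be the eigenvalue of $L_n$ on $w_j$. Then $u\in D(B^{(1+s)/2})$ and
\begin{equation}\label{H1}
\sum_j\lambda_j\,(l_j-Kb_n)\,u_j^2\le\|\nabla\mu\|\,\|\nabla u\| .
\end{equation}
Moreover, for every $X\in\mathcal X$,
\begin{equation}\label{stress}
\iO\Big(\big(e_n(u)+\tfrac12c_nu^2\big)\dive X-\Sigma_n(u):DX\Big)=\iO u\dive\big((\mu+S_nu)X\big).
\end{equation}
\end{lemma}

\begin{proof}
The operator $R_\ell$ has a symmetric Markov kernel. By Jensen's inequality, it does not increase the integral of the convex function $W(u)+Ku^2/2$. Hence $(\xi+Ku,u-v_\ell)\ge0$. Testing \eqref{stat} by $\ell^{-2}(u-v_\ell)$ gives
\[
\sum_j\frac{\lambda_j}{1+\ell^2\lambda_j}(l_j-Kb_n)u_j^2\le\|\nabla\mu\|\Big(\sum_j\frac{\lambda_j}{1+\ell^2\lambda_j}u_j^2\Big)^{1/2}.
\]
Since $l_j\to\infty$ like $\lambda_j^s$, letting $\ell\searrow0$ yields the regularity and \eqref{H1}.

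As $u\in H^1(\Omega)$ and $\xi\in H$, the chain rule $\xi\nabla u=\nabla W(u)$ holds. (Use the Yosida approximation, and the fact that $\nabla u=0$ a.e. on the countably many level sets on which $\partial W$ is multivalued.) From $u-v_\ell=-\ell^2\Delta v_\ell$ we obtain
\begin{align*}
(u-v_\ell,X\cdot\nabla u)&=(u-v_\ell,X\cdot\nabla(u-v_\ell))-\ell^2(\Delta v_\ell,X\cdot\nabla v_\ell)\\
&=-\iO\big(e_\ell\dive X-\ell^2\nabla v_\ell\cdot DX\,\nabla v_\ell\big).
\end{align*}
Thus testing \eqref{stat} by $X\cdot\nabla u$ gives \eqref{stress}.
\end{proof}

The same tensor represents the first variation of $\cP$:
\begin{equation}\label{dP}
\delta\cP(\chi;X)=\iO\big(e(\chi)\dive X-\Sigma(\chi):DX\big)-\iO\chi\dive\big((S\chi)X\big).
\end{equation}
Indeed, after a change of variables, $Q_\ell(\chi\circ\Phi_t^{-1})$ is the minimum of a quadratic functional whose coefficients are smooth in $t$. Its derivative is bounded by $CQ_\ell(\chi)$, and at $t=0$ it equals $\iO(e_\ell\dive X-\ell^2\nabla v_\ell\cdot DX\nabla v_\ell)$. We may therefore integrate in $\ell$. The term containing $c$ is constant in $t$. Finally, $(S\,\cdot,\cdot)$ is a continuous form on $H^1(\Omega)^*$, a space in which $t\mapsto\chi\circ\Phi_t^{-1}$ is differentiable.

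The mean value of $\mu$ is controlled as in \cite{Chen}.

\begin{lemma}\label{L4}
Given $M$ and $m\in(-1,1)$, there is $C$ such that, for large $n$, every solution to \eqref{stat} with $E_n(u)\le M$ and $Pu=m$ satisfies $|P\mu|\le C(1+\|\nabla\mu\|)$.
\end{lemma}

\begin{proof}
Otherwise there are solutions, with $n\to\infty$, for which $|P\mu_n|/(1+\|\nabla\mu_n\|)\to\infty$. By Lemma~\ref{L1} we may assume that $u_n\to\chi$ in $H$. Dividing \eqref{stress} by $P\mu_n$ and using \eqref{bound}, we get $\iO\chi\dive X=0$ for all $X\in\mathcal X$. So $\chi$ is constant, which contradicts $|\chi|=1$ and $P\chi=m$.
\end{proof}

\section{Compactness for a fixed order}\label{FIXED}

We prove Theorem~\ref{Compact} in regime (I). It is enough to argue along a subsequence, so we assume that $\mu_n\to\mu$ weakly in $H^1(\Omega)$. We set $a:=1-2s$ and $\eps:=\eta^{1/(2s)}$, which is the width of the interface.

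\step{The extension}
We recall the following facts from \cite{CS,ST}. There are a constant $k>0$ and a Bessel profile $\psi$, decaying exponentially together with its derivatives, such that
\[
|1-\psi(z)|+z|\psi'(z)|+z^2|\psi''(z)|\le Cz^{2s}\quad\text{for }z>0,
\]
and such that the following holds. For $u\in D(B^{s/2})$, the function $U(x,y):=\sum_ju_j\psi(\sqrt{\lambda_j}\,y)w_j(x)$ solves $\dive(y^a\nabla U)=0$ in $\Omega\times(0,\infty)$. With $d\fm:=ky^a\,dx\,dy$, it satisfies
\begin{equation}\label{ext}
\int\nabla U\cdot\nabla Y\,d\fm=(B^{s/2}u,B^{s/2}Y(\cdot,0))
\end{equation}
for every $Y$ with $\nabla Y\in L^2(\fm)$.

Let $U_n$ and $U$ be the extensions of $u_n$ and $\chi$. The measure
\[
\fe_n:=\tfrac12|\nabla U_n|^2\,\fm+\eta^{-1}W(u_n)\,dx\otimes\delta_{y=0}
\]
has total mass $E_n(u_n)$. For every $h>0$, the functions $(1+y)\nabla U_n$ converge strongly in $L^2(\fm)$ on $\{y\ge h\}$. Hence it suffices to prove that
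\begin{equation}\label{goal}
\lim_{h\searrow0}\ \limsup_{n\to\infty}\fe_n(\Omega\times[0,h))=0 .
\end{equation}

Let $Z=(X,y\zeta)$, where $X(x,y)$ and $\zeta(x,y)$ are smooth, bounded together with their derivatives, and $X(\cdot,y)\in\mathcal X$. Since $u_n\in D(B^{(1+s)/2})$, the function $Y=Z\cdot\nabla U_n$ is admissible in \eqref{ext}, with trace $X_0\cdot\nabla u_n$, where $X_0:=X(\cdot,0)$. Integrating by parts and using \eqref{stat}, we get
\begin{multline}\label{inner}
\int\Big(\tfrac12|\nabla U_n|^2(\dive Z+a\zeta)-\nabla U_n\cdot DZ\,\nabla U_n\Big)d\fm\\
+\frac1\eta\iO W(u_n)\dive X_0=\iO u_n\dive(\mu_nX_0).
\end{multline}

\step{Absence of concentration}
Along a subsequence, in the weak star sense of measures on $\overline\Omega$,
\begin{align*}
\int_0^\infty\tfrac12\big(|\nabla U_n|^2-|\nabla U|^2\big)ky^a\,dy+\eta^{-1}W(u_n)&\to\nu,\\
\int_0^\infty\big(\nabla_xU_n\otimes\nabla_xU_n-\nabla_xU\otimes\nabla_xU\big)ky^a\,dy&\to\Sigma' .
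\end{align*}
Since $\nabla U_n\to\nabla U$ weakly in $L^2(\fm)$, we have $\nu\ge0$, and $\Sigma'$ is positive semidefinite. The choice $X=0$, $\zeta=\zeta(x)$ in \eqref{inner} gives
\[
\int\zeta\big(|\nabla_xU_n|^2-s|\nabla U_n|^2\big)d\fm=\int y\,\partial_yU_n\,\nabla_xU_n\cdot\nabla\zeta\,d\fm .
\]
This identity does not use the equation, so by density it also holds for $U$. Its right-hand side passes to the limit, thanks to the factor $y$. Therefore $\tr\Sigma'\le2s\,\nu$, and the tensor $T':=\nu I-\Sigma'$ satisfies
\begin{equation}\label{PD}
(1-2s)\,\nu\,I\le T'\le\nu\,I .
\end{equation}
The choice $\zeta=0$, $X=X(x)$ in \eqref{inner} yields, in the limit,
\begin{equation}\label{divT}
\int_{\overline\Omega}DX:dT'+\iO DX:T_0=\iO\chi\,X\cdot\nabla\mu\quad\text{for every }X\in\mathcal X,
\end{equation}
with a matrix field $T_0\in L^1(\Omega)$.

We use the following result \cite[Thm.~1.1 and Cor.~1.13]{DR}. If $N$ is an $\mathbb R^{d\times d}$-valued Radon measure on an open set and $\dive N$ is a Radon measure, then $dN/d|N|$ has rank at most $d-1$ almost everywhere with respect to the singular part of $|N|$. We apply it to $N=T'+T_0\,dx$. By \eqref{PD}, $\nu$ has no singular part in $\Omega$.

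To treat the boundary, fix a smooth nonincreasing function $\Psi$ with $\Psi=1$ on $[0,1/2]$ and $\Psi=0$ on $[1,\infty)$. Let $\varrho:=\dist(\cdot,\partial\Omega)$, and take $X=\varrho\,\Psi(\varrho/t)\nabla\varrho$ in \eqref{divT}. As $t\searrow0$, $DX$ stays bounded, equals $\bn\otimes\bn$ on $\partial\Omega$, and tends to zero in $\Omega$. Hence $\int_{\partial\Omega}\bn\otimes\bn:dT'=0$, and \eqref{PD} gives $\nu(\partial\Omega)=0$. We conclude that
\begin{equation}\label{ac}
\text{the projections of $\fe_n$ on $\overline\Omega$ converge weakly star to some $f\,dx$, $f\in L^1(\Omega)$.}
\end{equation}

\step{Reduction to the transition set}
Taking $Y=\omega(U_n)$ in \eqref{ext}, we obtain
\[
\int\omega'(U_n)|\nabla U_n|^2d\fm+\frac1\eta\iO\xi_n\,\omega(u_n)=\iO\mu_n\,\omega(u_n)\to0,
\]
because $\omega(u_n)\to\omega(\chi)=0$ in $H$. For the same reason, $\int\omega'(U)|\nabla U|^2d\fm=0$. The part of the first integral over $\{y\ge h\}$ converges. Set
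\[
D_n:=\{(x,y):0\le y<h,\ |U_n(x,y)|<1-\delta\},
\]
where $U_n(\cdot,0)=u_n$. Recalling \eqref{omega}, and that $\omega'(t)=1$ for $|t|\ge1-\delta$, we deduce
\begin{equation}\label{red}
\limsup_n\fe_n(\Omega\times[0,h))\le C\limsup_n\fe_n(D_n)+C\int_{\{y<h\}}|\nabla U|^2d\fm .
\end{equation}

\step{First a priori estimate}
We show that scales much smaller than $\eps$ carry little energy. In \eqref{H1} we split the sum according to whether $\lambda_j^s$ exceeds $2K/\eta$ or not. Omitting the index $n$, we find
\[
\sum_j\lambda_j^{1+s}u_j^2\le C\eps^{-2}\sum_j\lambda_j^su_j^2+2\|\nabla\mu\|\,\|\nabla u\| .
\]
Since $\|\nabla u\|^2\le\lambda_1^{-s}\sum\lambda_j^{1+s}u_j^2$, the left-hand side is at most $C\eps^{-2}$. By interpolation, $\|B^su_n\|^2\le C\eps^{-2s}$. The bounds on $\psi$ then give, for $\theta\in(0,1/4)$,
\begin{align*}
\int_{\{y<\theta\eps\}}|\nabla U_n|^2d\fm&\le C(\theta\eps)^{2s}\|B^su_n\|^2\le C\theta^{2s},\\
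\eta^{-1}\|u_n-U_n(\cdot,\theta\eps)\|^2&\le C\eta^{-1}(\theta\eps)^{4s}\|B^su_n\|^2\le C\theta^{4s}.
\end{align*}
Since $W$ is bounded on $[-1,1]$, it follows that
\begin{equation}\label{small}
\fe_n(D_n)\le C\theta^{2s}+\fe_n(D_n'),
\end{equation}
where
\[
D_n':=\{(x,y):0\le y<h,\ |U_n(x,\max\{y,\theta\eps\})|<1-\delta/2\}.
\]

\step{Second a priori estimate}
For a ball $B_\rho(x)\subset\Omega$, let $B_\rho^+(x)$ be the half ball of radius $\rho$ centered at $z_0:=(x,0)$, including its flat face. We define
\[
\Theta_n(x,\rho):=\rho^{2s-d}\int\Psi(|z-z_0|/\rho)\,d\fe_n(z).
\]
We take $Z=(z-z_0)\Psi(|z-z_0|/\rho)$ in \eqref{inner}, as in \cite{CC,MSW}. The terms containing the radial derivative of $U_n$, and the surplus $2s\,\eta^{-1}\int\Psi W(u_n)$, have a favorable sign. We obtain
\begin{equation}\label{mono}
\partial_\rho\Theta_n(x,\rho)\ge-C\rho^{2s-d-1}\int_{B_\rho(x)}|u_n|\big(|\mu_n|+\rho|\nabla\mu_n|\big).
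\end{equation}
The functions $g_n:=|u_n\mu_n|^p+|u_n||\nabla\mu_n|$ are bounded in $L^1(\Omega)$. Choose $\gamma\in(0,1/2)$ with $(2s+\gamma)/p\le2s-\gamma$. By H\"older's inequality and \eqref{mono}, for $\rho_0<R\le1$,
\begin{equation}\label{mono2}
\begin{aligned}
&\text{if }\int_{B_\rho(x)}g_n\le\rho^{d-2s-\gamma}\text{ for all }\rho\in[\rho_0,R],\\
&\text{then }\Theta_n(x,\rho_0)\le\Theta_n(x,R)+CR^\gamma .
\end{aligned}
\end{equation}

We also claim that there is $\alpha=\alpha(\theta)\in(0,1)$ such that
\begin{equation}\label{clear}
\rho\ge\eps\ \text{ and }\ \Theta_n(x,\rho)\le\alpha\quad\text{imply}\quad|U_n(x,y)|\ge1-\delta/2\ \text{ for }\theta\rho\le y\le\rho/4 .
\end{equation}
Indeed, rescale to $\rho=1$. By the weighted Poincar\'e and trace inequalities, there is a constant $\bar u$ such that $U_n-\bar u$ is $O(\sqrt\alpha)$ in $L^2(B_{1/2}^+;\fm)$, and $u_n-\bar u$ is $O(\sqrt\alpha)$ in $L^2(B_{1/2})$. Since $\rho\ge\eps$, the integral of $W(u_n)$ over $B_{1/2}$ is at most $\alpha$. So $||\bar u|-1|\le C\sqrt\alpha$ by \eqref{hpW1}. Interior elliptic estimates give $|U_n(x,y)-\bar u|\le C(\theta)\sqrt\alpha$ for the stated values of $y$, which proves the claim.

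\step{A covering argument}
Fix $R$ so small that the error $CR^\gamma$ in \eqref{mono2} is less than $\alpha/2$. Let $4h\le R$, and let $n$ be so large that $\eps\le R$. We call $x$ \emph{regular} if
\[
\dist(x,\partial\Omega)>8R\qquad\text{and}\qquad\fe_n(B_{8R}^+(x))\le\tfrac12\alpha R^{d-2s}.
\]
For such $x$, we have $\Theta_n(x,\cdot)\le\alpha/2$ on $[R,8R]$.

Let $x$ be regular and $(x,y)\in D_n'$. By \eqref{clear}, $\Theta_n(x,\rho)>\alpha$ for $\rho=\max\{4y,\eps\}$. Let $\rho_0(x)$ be the largest radius in $(0,R]$ at which $\Theta_n(x,\cdot)=\alpha$. Then $y\le\rho_0(x)$, and $\Theta_n(x,\cdot)\le\alpha$ on $[\rho_0(x),8R]$. The conclusion of \eqref{mono2} is false for this $\rho_0$. So there is $\rho_x\in[\rho_0(x),R]$ with
\[
\rho_x^{d-2s}\le\rho_x^\gamma\int_{B_{\rho_x}(x)}g_n .
\]
By Vitali's lemma, we select disjoint balls $B_{\rho_i}(x_i)$ among the $B_{\rho_x}(x)$ such that each of these $x$ satisfies $\rho_x\le2\rho_i$ and $|x-x_i|\le3\rho_i$ for some $i$. The half balls $B_{4\rho_i}^+(x_i)$ then cover the part of $D_n'$ that lies above regular points. Its $\fe_n$-measure is at most
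\[
\sum_i(8\rho_i)^{d-2s}\,\Theta_n(x_i,8\rho_i)\le C\sum_i\rho_i^{d-2s}\le CR^\gamma\|g_n\|_1\le CR^\gamma .
\]

\step{Conclusion of the proof}
Consider a grid of cubes of side $R$. Since $\fe_n$ has bounded mass, the cubes containing a point of $\Omega$ that is not regular have total volume at most $C(R+R^{2s}/\alpha)$. There are finitely many possible families of cubes. By \eqref{ac}, the upper limit of the energy above them is therefore at most
\[
\varpi(R,\theta):=\sup\Big\{\int_Of:\ O\subset\Omega,\ |O|\le C(R+R^{2s}/\alpha(\theta))\Big\}.
\]
Together with \eqref{red} and \eqref{small}, this shows that the left-hand side of \eqref{goal} does not exceed $C(\theta^{2s}+R^\gamma+\varpi(R,\theta))$. We let first $R\searrow0$ and then $\theta\searrow0$. This proves \eqref{goal}. \qed

\section{Compactness for vanishing order}\label{ZERO}

We prove Theorem~\ref{Compact} in regime (II). We use two standard facts on the Neumann Laplacian in a smooth domain: for $1<t<\infty$,
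\begin{equation}\label{square}
\sup_{\ell\le1}\|\ell\nabla R_\ell u\|_t+\Big\|\Big(\int_0^1|\ell\nabla R_\ell u|^2\frac{d\ell}\ell\Big)^{1/2}\Big\|_t\le C_t\|u\|_t .
\end{equation}
The first bound is the usual resolvent estimate. For the second, write $\ell\nabla R_\ell=\nabla B^{-1/2}\,\ell B^{1/2}R_\ell$ on functions of mean zero. The operator $\nabla B^{-1/2}$ is bounded on $L^t$ \cite{Seeley}, hence also on Hilbert-valued $L^t$. The square function of $\ell B^{1/2}R_\ell$ is bounded because $B$ has a bounded $H^\infty$ calculus \cite{Cowling,CDMY}.

We write $e_n$ and $\Sigma_n$ for $e_n(u_n)$ and $\Sigma_n(u_n)$, and we set $\hat\mu_n:=\mu_n+S_nu_n$, which is bounded in $H^1(\Omega)$.

\step{First a priori estimate}
In this regime, \eqref{H1} reads
\[
\sum_j\lambda_j(\lambda_j^s-1-K)u_j^2\le s\|\nabla\mu\|\,\|\nabla u\|.
\]
Let $K_1:=K+2$ and $\ell_0:=K_1^{-1/(2s)}$. The factor in parentheses is at least $1$ if $\lambda_j\ge\ell_0^{-2}$, and at least $1-K_1$ otherwise. Hence $\|\nabla u_n\|\le C/\ell_0$.

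\step{Second a priori estimate}
For $\ell\ge\ell_0$ we have $\ell^{-2s}\le K_1$. By \eqref{square} with $t=2p$ and by \eqref{bound}, the contribution of these scales to $\Sigma_n$ is bounded in $L^p(\Omega)$.

For $\ell<\ell_0$ we have $\|\ell\nabla v_\ell\|\le C\ell/\ell_0$ and $\|\ell\nabla v_\ell\|_q\le C$. By interpolation, $\|\ell\nabla v_\ell\|_{2p}\le C(\ell/\ell_0)^\vartheta$ for some $\vartheta=\vartheta(q)>0$. For large $n$, these scales contribute at most
\[
C\int_0^{\ell_0}(\ell/\ell_0)^{2\vartheta}\,\ell^{-1-2s}d\ell=\frac{CK_1}{2\vartheta-2s}\le C .
\]
Thus $\|\Sigma_n\|_p\le C$.

\step{Third a priori estimate}
Set $\Pi_n:=e_n+\frac12c_nu_n^2-u_n\hat\mu_n$. This function is bounded in $L^1(\Omega)$, and \eqref{stress} gives
\[
\nabla\Pi_n=\dive\Sigma_n-u_n\nabla\hat\mu_n\quad\text{in the sense of distributions in }\Omega .
\]
The right-hand side is bounded in $W^{-1,p}(\Omega)$. By the inequality $\|\Pi-P\Pi\|_p\le C\|\nabla\Pi\|_{W^{-1,p}}$, which is dual to Bogovskii's theorem \cite[Sect.~III.3]{Galdi}, $\Pi_n$ is bounded in $L^p(\Omega)$. So are $u_n^2$ and $u_n\hat\mu_n$. We conclude that
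\begin{equation}\label{Lp}
\|e_n\|_p\le C .
\end{equation}

\step{Conclusion of the proof}
We test the equation $\cL_nu_n+b_n\xi_n=\hat\mu_n-c_nu_n$ by $\omega(u_n)$, which tends to zero in $H$. The right-hand side, and the contribution of $\ell\in(h,1)$ to the left-hand side, tend to zero. For the other scales we use the identity
\begin{equation}\label{split}
(u-v_\ell,\omega(u))=\iO\Big((u-v_\ell)\big(\omega(u)-\omega(v_\ell)\big)+\ell^2\omega'(v_\ell)|\nabla v_\ell|^2\Big).
\end{equation}
Let $O_{n,h}$ be the set where $|u_n-\chi|>\delta$ or $\sup_{\ell\le h}|R_\ell u_n-\chi|>\delta$. Outside $O_{n,h}$, the integrand in \eqref{split} equals $2e_\ell(u_n)$ for every $\ell\le h$. On $O_{n,h}$, it is at least $-Ce_\ell(u_n)$. Using also \eqref{omega} and \eqref{Lp}, we get
\[
\limsup_n\iO e_n^h\le C\limsup_n\int_{O_{n,h}}e_n\le C\limsup_n|O_{n,h}|^{1-1/p}.
\]
The maximal theorem for symmetric Markov semigroups \cite[Ch.~III]{Stein} shows that $\sup_\ell|R_\ell(u_n-\chi)|\to0$ in $H$, and that $R_\ell\chi\to\chi$ almost everywhere as $\ell\searrow0$. Hence
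\[
\limsup_n|O_{n,h}|\le\Big|\Big\{\sup_{\ell\le h}|R_\ell\chi-\chi|>\delta/2\Big\}\Big|\to0\quad\text{as }h\searrow0 .
\]
This is \eqref{tight}, and Lemma~\ref{L2} completes the proof. \qed

\section{The limiting problems}\label{LIMIT}

\step{Convergence of the solutions}
This step applies to all three regimes. Testing \eqref{first} by $1$ gives $P\varphi_n(t)=m$. By \eqref{energy} and \eqref{hp0}, the energies are uniformly bounded, and $A^r\mu_n$ is bounded in $L^2(0,T;H)$. By Lemma~\ref{L4}, $\mu_n$ is bounded in $L^2(0,T;V)$. By \eqref{first}, $\partial_t\varphi_n$ is bounded in $L^2(0,T;V^*)$.

Lemma~\ref{L1} and the Ascoli theorem now give \eqref{conv1} along a subsequence, and \eqref{MS1} follows. By Helly's theorem, we may also assume that $E_n(\varphi_n(t))\to E(t)$ for every $t$. Weak lower semicontinuity in \eqref{energy} yields
\begin{equation}\label{Elim}
E(t)+\int_{t_0}^t\|A^r\mu\|^2\le E(t_0)\quad\text{for }0\le t_0\le t\le T .
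\end{equation}

\step{Proof of Theorem~\ref{Main}}
By Fatou's lemma, $\liminf_n\|\mu_n(t)\|_{H^1}$ is finite for almost all $t$. For such $t$, we apply Theorem~\ref{Compact} along a further subsequence, which may depend on $t$. The limit $E(t)$ does not depend on this choice, so $E(t)=\cP(\chi(t))$.

Lemma~\ref{L2}, applied to the whole subsequence, now gives \eqref{conv2}. It also gives $e_n(\varphi_n(t))\to e(\chi(t))$ and $\Sigma_n(\varphi_n(t))\to\Sigma(\chi(t))$ in $L^1(\Omega)$ for almost all $t$, with bounds that are uniform in $t$.

We multiply \eqref{stress} by a test function of time, integrate, and pass to the limit. On the right-hand side, $\varphi_n$ converges strongly and $\mu_n$ weakly. The term with $c_n$ disappears, because $\chi^2=1$ and $\iO\dive X=0$. Letting $X$ vary in a countable set that is $C^1$-dense in $\mathcal X$, and recalling \eqref{dP}, we obtain \eqref{MS2}. Finally, \eqref{MS3} follows from \eqref{Elim} and from the inequality $\cP(\chi(t))\le E(t)$, which holds for every $t$ by Lemma~\ref{L2}. \qed

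\step{Proof of Theorem~\ref{Critical}}
By \eqref{bound}, $e_n(\varphi_n)$ and $\Sigma_n(\varphi_n)$ converge weakly star, along a subsequence, to bounded families of measures $e(t)$ and $\Sigma(t)\ge0$. Since $c_n$ and $S_n$ tend to zero, $e(t)(\overline\Omega)=E(t)$ for almost all $t$. The Gibbs--Thomson law and the energy inequality follow from \eqref{stress} and \eqref{Elim}. It remains to prove the two inequalities between measures. We fix $0\le\zeta\in C^1(\overline\Omega)$ and write $u=\varphi_n(t)$.

With $\dot v_\ell:=\ell\,\partial_\ell v_\ell=-2R_\ell(u-v_\ell)$, the equation for $v_\ell$ gives
\[
\ell\frac d{d\ell}\iO\zeta e_\ell=\iO\zeta\,\ell^2|\nabla v_\ell|^2-\ell^2\iO\dot v_\ell\,\nabla v_\ell\cdot\nabla\zeta .
\]
The last term is at most $C\ell Q_\ell$ in absolute value. We multiply by $\kappa_n\ell^{-2}$ and integrate by parts over $(0,1)$. For every $h\in(0,1)$, we obtain
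\begin{align*}
\iO\zeta\tr\Sigma_n&\le\iO\zeta e_n+C\kappa_n\Big(Q_1+\int_0^1Q_\ell\frac{d\ell}\ell\Big)\\
&\le\iO\zeta e_n+Ch+C\kappa_n\big(1+\ln(1/h)\big),
\end{align*}
uniformly in $t$. Since $\kappa_n\to0$, this proves that $\tr\Sigma(t)\le e(t)$.

Next, fix $\beta\in(0,1/2)$. We multiply \eqref{MM} by $\kappa_n\zeta/\ell$ and integrate over $\Omega$ and over $\ell\in(\eta^{1-\beta},\eta^\beta)$. By the Cauchy--Schwarz inequality, the error is at most $C(\eta^\beta\Lambda)^{1/2}$, which tends to zero. For these $\ell$, we have $G(v_\ell)\to\chi(t)/2$ in $H$, uniformly in $\ell$. The lower semicontinuity of the total variation gives
\[
\liminf_n\iO\zeta\,e_n(\varphi_n(t))\ge\frac2\pi\,(1-2\beta)\cdot\frac12\iO\zeta\,d|\nabla\chi(t)| .
\]
We apply Fatou's lemma in time and let $\beta\searrow0$. This shows that $\chi(t)\in BV(\Omega)$ and $e(t)\ge\frac1\pi|\nabla\chi(t)|$ for almost all $t$. \qed

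\end{document}
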